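\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}

\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sg}{\boldsymbol{\sigma}}

\title{An Elementary Proof of the Maximum Rate of\\ Clifford Unitary Weight Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, a short proof is given of the theorem of Rajan and Rajan that a Clifford unitary weight design with $g$ groups of $\lambda=2^a$ real symbols has maximum rate $g/2^{\lfloor (g-1)/2\rfloor}$ dimensions per channel use. The original proof uses extended Clifford algebras and the representation theory of finite groups. Here it is observed that two groups of any such design can be given up in exchange for doubling the size of the remaining groups. Repeating the exchange reduces the bound to the fact that the real diagonal $N\times N$ matrices form a space of dimension $N$. Neither representation theory nor the known bound for orthogonal designs is needed, and the proof is valid for every $\lambda$. All parameters for which these designs exist are then determined.
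\end{abstract}

\section{Introduction}
\label{sec1}

A space-time block code (STBC) is $g$-group maximum likelihood (ML) decodable when its real symbols fall into $g$ groups that the receiver can decode separately. Small groups make decoding cheap, but they restrict the rate. Orthogonal designs have one real symbol per group, and their maximum rate in the square case was obtained by Tirkkonen and Hottinen \cite{TiH} from representations of Clifford algebras. Karmakar and Rajan \cite{KaR1,KaR2} introduced Clifford unitary weight designs (CUWDs), which allow $\lambda$ real symbols per group. They settled the case $\lambda=2$, and gave a tensor product construction of rate $g/2^{\lfloor (g-1)/2\rfloor}$ dimensions per channel use (dpcu).

Rajan and Rajan \cite{RaR0}, \cite[Theorem 6]{RaR} showed that this rate is the maximum for CUWDs whenever $\lambda$ is a power of two. This optimal tradeoff between rate and ML decoding complexity is the theorem considered here. Their proof builds an extended Clifford algebra, passes to a finite group inside it, and factors that group as a direct product. It then uses complete reducibility, the description of the irreducible representations of a direct product, and the irreducible representations of the Clifford group from \cite{TiH}. An induction on $\log_2\lambda$, starting from the bound for orthogonal designs, finishes the argument. Later works \cite{NaR,SrR} give other constructions with the optimal rate. We have not found another proof of the general upper bound in the literature.

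The proof below works directly with the weight matrices. Its key step replaces two anticommuting weight matrices $\E,\F$ by the product $i\E\F$. Such products are standard in the theory of spinors. The closest use known to us is by Srinath and Rajan \cite[Section IV]{SrR}, who use them to fill the first group of a particular four-group decodable code. Our observation is that this step can be applied to an \emph{arbitrary} CUWD, and that repeating it proves the \emph{upper bound}. The other ingredients are also familiar. Proving linear independence by a change of sign is a classical device for anticommuting matrices (see \cite{Sha,Hru}), and the first group of a CUWD is diagonalized in \cite{RaR} in order to design signal sets.

This paper offers the following.
\begin{itemize}
\item The maximum rate theorem is proved from a single outside fact: pairwise commuting Hermitian matrices are diagonalized by a common unitary matrix \cite[Section 2.5]{HoJ}. The proof treats all $\lambda\geq 1$ at once, so the bound for square orthogonal designs is obtained along the way.
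\item The matrix sizes for which a CUWD with given $g$ and $\lambda$ exists are determined. This answers the three forms of the maximum rate problem listed in \cite[Section II-C]{RaR}.
\end{itemize}
No novelty is claimed for the designs that meet the bound. They are instances of the construction in \cite{KaR2}, and are verified here to make the proof complete.

\subsection{Notation}
Bold capitals are matrices and $i=\sqrt{-1}$. We write $\I_n$, or just $\I$, for the $n\times n$ identity, $(.)^H$ for the conjugate transpose and $\otimes$ for the Kronecker product. Linear independence and spans are always taken over $\mathbb{R}$. Throughout, $m=\lfloor (g-1)/2\rfloor$, so that $g-2m\in\{1,2\}$.

\section{Maximum Rate of Clifford Unitary Weight Designs}
\label{sec2}

Subsection \ref{subsec2_1} recalls the definition of a CUWD. Subsection \ref{subsec2_2} gives two operations that change the number of groups, and Subsection \ref{subsec2_3} deduces the theorem from them. The extension to all matrix sizes is in Subsection \ref{subsec2_4}.

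\subsection{Clifford Unitary Weight Designs}
\label{subsec2_1}

A square linear space-time design is an expression $\sum_{k=1}^{K}x_k\mathbf{A}_k$ in real variables $x_k$, where the weight matrices $\mathbf{A}_k\in\mathbb{C}^{N\times N}$ are linearly independent. Its rate is $K/N$ dpcu.

\begin{defn}[{\cite[Section II-B]{RaR}}]
\label{defn_cuwd}
An $(N,g,\lambda)$ CUWD is such a design whose $K=g\lambda$ weight matrices are unitary and can be arranged, with one group in each column, as
\[
\begin{array}{c|ccc}
\I & \E_1 & \cdots & \E_{g-1}\\
\hline
\D_2 & \pm\D_2\E_1 & \cdots & \pm\D_2\E_{g-1}\\
\vdots & \vdots & & \vdots\\
\D_\lambda & \pm\D_\lambda\E_1 & \cdots & \pm\D_\lambda\E_{g-1}
\end{array}
\]
where
\begin{itemize}
\item[(C1)] $\E_1,\dots,\E_{g-1}$ square to $-\I$ and anticommute in pairs;
\item[(C2)] each $\D_k$ squares to $\I$ and commutes with every $\D_l$ and every $\E_j$.
\end{itemize}
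\end{defn}

We put $\D_1=\E_0=\I$. The signs in the array play no role. The next lemma says that linear independence has to be checked only in the first column.

\begin{lem}
\label{lem_ind}
Suppose that unitary matrices $\D_1=\I,\dots,\D_\lambda$ and $\E_0=\I,\dots,\E_{g-1}$ satisfy (C1) and (C2). If the $\D_k$ are linearly independent, then so are the $g\lambda$ products $\D_k\E_j$, which therefore form a CUWD.
\end{lem}

\begin{IEEEproof}
Unitarity gives $\D_k^H=\D_k$, and $\E_j^H=-\E_j$ for $j\geq1$. Hence $\E_j^H\E_l+\E_l^H\E_j=\mathbf{0}$ for $0\leq j<l\leq g-1$. A real combination of the products has the form $\bS=\sum_j\X_j\E_j$, with each $\X_j$ in the span of the $\D_k$. The $\X_j$ are Hermitian and commute with one another and with every $\E_l$, so
\[
\bS^H\bS=\sum_{j,l}\X_j\X_l\,\E_j^H\E_l=\sum_j\X_j^H\X_j .
\]
If $\bS=\mathbf{0}$, taking the trace shows that every $\X_j=\mathbf{0}$. Thus all coefficients vanish.
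\end{IEEEproof}

\subsection{Removing and adding two groups}
\label{subsec2_2}

The upper bound comes from the following exchange, which leaves the matrix size unchanged.

\begin{lem}
\label{lem_remove}
If $g\geq3$ and an $(N,g,\lambda)$ CUWD exists, then an $(N,g-2,2\lambda)$ CUWD exists.
\end{lem}

\begin{IEEEproof}
Delete $\E=\E_{g-2}$ and $\F=\E_{g-1}$ from the first row, and put $\bP=i\E\F$. Then $\bP$ is unitary and $\bP^2=\E^2\F^2=\I$. It commutes with every $\D_k$. It also commutes with $\E_1,\dots,\E_{g-3}$, since each of these anticommutes with both $\E$ and $\F$. So the shortened first row and the new first column
\[
\D_1,\dots,\D_\lambda,\ \bP\D_1,\dots,\bP\D_\lambda
\]
satisfy (C1) and (C2).

Suppose that $\X+\bP\Y=\mathbf{0}$ with $\X,\Y$ in the span of the $\D_k$. Conjugation by $\F$ fixes $\X$ and $\Y$ and sends $\bP$ to $-\bP$, so also $\X-\bP\Y=\mathbf{0}$. Hence $\X=\Y=\mathbf{0}$. The new first column is thus linearly independent, and Lemma \ref{lem_ind} applies.
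\end{IEEEproof}

To meet the bound we use the classical doubling of a family of anticommuting matrices (see \cite{TiH} or \cite[Example 1]{Hru}).

\begin{lem}
\label{lem_add}
If an $(N,g,\lambda)$ CUWD exists, then a $(2N,g+2,\lambda)$ CUWD exists.
\end{lem}

\begin{IEEEproof}
The unitary matrices
\[
\sg_1=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
\sg_2=\begin{bmatrix}0&i\\ i&0\end{bmatrix},\qquad
\sg_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}
\]
anticommute in pairs, with $\sg_1^2=\sg_2^2=-\I_2$ and $\sg_3^2=\I_2$. Therefore the first column $\I_2\otimes\D_1,\dots,\I_2\otimes\D_\lambda$ and the first row
\[
\I_{2N},\quad \sg_3\otimes\E_1,\ \dots,\ \sg_3\otimes\E_{g-1},\quad \sg_1\otimes\I_N,\quad \sg_2\otimes\I_N
\]
satisfy the hypotheses of Lemma \ref{lem_ind}.
\end{IEEEproof}

\subsection{Optimal tradeoff between rate and ML decoding complexity}
\label{subsec2_3}

The case $\lambda=2^a$ of the following statement is \cite[Theorem 6]{RaR}.

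\begin{thm}
\label{thm_maxrate}
For all positive integers $g$ and $\lambda$, the least $N$ for which an $(N,g,\lambda)$ CUWD exists is $2^m\lambda$. Hence the maximum rate of a CUWD with $g$ groups of $\lambda$ real symbols is
\[
\frac{g}{2^{\lfloor (g-1)/2\rfloor}}\ \text{dpcu}.
\]
\end{thm}

\begin{IEEEproof}
Given an $(N,g,\lambda)$ CUWD, apply Lemma \ref{lem_remove} a total of $m$ times. The first column now consists of $2^m\lambda$ linearly independent, pairwise commuting Hermitian $N\times N$ matrices. In a common eigenbasis they are real diagonal matrices, and these form a space of dimension $N$. Thus $2^m\lambda\leq N$.

Conversely, let $\D_1=\I_\lambda$, and for $2\leq k\leq\lambda$ let $\D_k$ be $\I_\lambda$ with its $k$-th diagonal entry changed to $-1$. These $\lambda$ matrices span the real diagonal matrices, so they are linearly independent. Take the first row to be $(\I_\lambda)$ if $g$ is odd and $(\I_\lambda,i\I_\lambda)$ if $g$ is even. By Lemma \ref{lem_ind} this gives a $(\lambda,g-2m,\lambda)$ CUWD. After $m$ applications of Lemma \ref{lem_add} it becomes a $(2^m\lambda,g,\lambda)$ CUWD.
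\end{IEEEproof}

The example below shows both halves of the proof for a group size that is not a power of two.

\begin{eg}
Let $g=4$ and $\lambda=3$. Start from $\D_1=\I_3$, $\D_2=\mathrm{diag}(1,-1,1)$ and $\D_3=\mathrm{diag}(1,1,-1)$. The construction gives a $6\times6$ design of rate $2$ dpcu, with first column $\mathrm{diag}(\D_k,\D_k)$, $k=1,2,3$, and first row
\[
\I_6,\quad i\sg_3\otimes\I_3,\quad \sg_1\otimes\I_3,\quad \sg_2\otimes\I_3 .
\]
Lemma \ref{lem_remove} replaces the last two of these by $\bP=-\sg_3\otimes\I_3$, and adds the matrices $\mathrm{diag}(-\D_k,\D_k)$ to the first column. That column is then a basis of the real diagonal $6\times6$ matrices, so the count in the proof is tight.
\end{eg}

\begin{remark}
In \cite{RaR} the first column is modelled by the $2^a$ products of $a$ commuting generators. Definition \ref{defn_cuwd} also allows first columns whose span is not closed under multiplication, such as $\I_8$, $\sg_3\otimes\I_4$, $\I_2\otimes\sg_3\otimes\I_2$, $\I_4\otimes\sg_3$. The proof above covers these as well.
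\end{remark}

\subsection{Arbitrary number of transmit antennas}
\label{subsec2_4}

The only further restriction on $N$ is the classical divisibility condition for anticommuting matrices \cite[Chapter 1]{Sha}. It is not needed for Theorem \ref{thm_maxrate}. We include a standard argument for it.

\begin{thm}
\label{thm_exist}
An $(N,g,\lambda)$ CUWD exists if and only if $N=2^mn$ for some integer $n\geq\lambda$.
\end{thm}

\begin{IEEEproof}
If $n\geq\lambda$, keep the first $\lambda$ rows of the array of a $(2^mn,g,n)$ CUWD.

For the converse, by Theorem \ref{thm_maxrate} it suffices to show that $2^m$ divides $N$. The matrices $\bP_j=i\E_{2j-1}\E_{2j}$, $1\leq j\leq m$, are Hermitian, commute and square to $\I$. So $\mathbb{C}^N$ is the direct sum of the $2^m$ subspaces
\[
V_\epsilon=\{\mathbf{v}:\bP_j\mathbf{v}=\epsilon_j\mathbf{v}\ \text{for all }j\},\qquad \epsilon\in\{1,-1\}^m .
\]
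The invertible matrix $\E_{2j}$ anticommutes with $\bP_j$ and commutes with the other $\bP_l$. It therefore interchanges any two subspaces whose labels differ only in the $j$-th sign. Hence all the $V_\epsilon$ have the same dimension.
\end{IEEEproof}

Write $N=2^bn_0$ with $n_0$ odd. The three questions in \cite[Section II-C]{RaR} now have the following answers.
\begin{enumerate}
\item For given $N$ and $\lambda\leq N$, the largest number of groups is $g_{\max}=2+2\min\{b,\lfloor\log_2(N/\lambda)\rfloor\}$, and the maximum rate is $g_{\max}\lambda/N$ dpcu. There is no CUWD with $\lambda>N$.
\item For given $N$ and $g$, the maximum rate is $g/2^m$ dpcu if $m\leq b$. There is no CUWD with $m>b$.
\item For given $g$ and $\lambda$, the least number of transmit antennas is $2^m\lambda$.
\end{enumerate}

\section{Discussion}
\label{sec3}

The maximum rate of CUWDs has been obtained from one exchange step and a dimension count. It matters that only commuting matrices are counted. A usual argument for anticommuting matrices compares the number of their products with $N^2$ (see \cite[Section 4]{Hru}). Applied to the $4^m\lambda$ products of some $\D_k$ with a subset of $\E_1,\dots,\E_{2m}$, that comparison could give only $N\geq2^m\sqrt{\lambda}$. Lemma \ref{lem_remove} selects $2^m\lambda$ products that commute, and comparing their number with $N$ gives the sharp bound.

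Two directions lie outside the scope of this proof.
\begin{enumerate}
\item Lemma \ref{lem_remove} relies on (C2), and general multi-group ML decodable designs can exceed the rate in Theorem \ref{thm_maxrate}, as noted in \cite[Section II-C]{RaR}. Is there a useful exchange step for such designs?
\item For $N=2^b$ and $\lambda=2$, the maximum rate over all unitary weight designs was found in \cite{KSR} by a case analysis. It would be interesting to obtain that result from a dimension count as well.
\end{enumerate}

\end{document}
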